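\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\newtheorem{maintheorem}{Theorem}[section]
\newtheorem{maincor}[maintheorem]{Corollary}
\newtheorem{lem}[maintheorem]{Lemma}
\newtheorem{prop}[maintheorem]{Proposition}
\numberwithin{equation}{section}

\title{On the optimal index bound for minimal/Bryant framed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maximo and Vargas Pallete proved that a framed, two-sided, possibly branched minimal or Bryant surface satisfies $\Ind(\Sigma)\geq(2h^1(D)-3)/3$, where $D$ is the divisor of its ends and branch points. We strengthen this to an inequality for branched coverings, and we show that the stronger inequality is an equality for infinitely many coverings of every non-flat framed surface. Consequently, for every $k\geq1$, the largest value of $h^1(D)$ in index $k$ is exactly $\lfloor 3(k+1)/2\rfloor$. Without the framing, $h^1(D)$ is unbounded in fixed index. For the finite quotients of triply periodic minimal surfaces of genus three, we raise the coefficient $2/3$ to $1$.
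\end{abstract}

\maketitle

\section{Introduction}

A complete two-sided minimal surface in $\RR^3$ has finite Morse index exactly when its total curvature is finite, and the index then depends only on the Gauss map \cite{FC,MR}. Ros \cite{Ros} used harmonic one-forms to bound the index from below in terms of the genus. Chodosh and Maximo \cite{CM16,CM23} brought the ends and their multiplicities into the estimate, and Karpukhin \cite{Kar} and Meeks and P\'erez \cite{MP} allowed branch points.

Maximo and Vargas Pallete \cite{MVP} extended these results to \emph{framed} surfaces. An equivariant minimal surface is a minimal map $\widetilde\Sigma\to\RR^3$ that is equivariant under an isometric action of $\pi_1(\Sigma)$. It is framed if the action is by translations, so that the Gauss map descends to $\Sigma$. Let $D$ be the divisor on the compactification $\overline\Sigma$ that has coefficient $m$ at a branch point of order $m$ and $-m$ at an end of order $m$. Let $h^1(D)$ be the dimension of the space of meromorphic one-forms with divisor at least $D$. Then \cite[Theorem 1.1]{MVP} states that a framed two-sided surface satisfies
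\begin{equation}\label{eq:MVP}
\Ind(\Sigma)\geq\frac{2h^1(D)-3}{3}.
\end{equation}
The equality cases given there have index one, and we know of no earlier one of larger index. More recently, Caniato \cite{Can} obtained explicit index bounds for arbitrary Schr\"odinger operators in terms of the genus and the integral of the potential. Chen, Huang and Xu \cite{CHX} expressed the index of a Gauss map through a period form and found its sharp upper bound. Our aim is to strengthen \eqref{eq:MVP} and to determine the optimal lower bound in terms of $h^1(D)$.

All surfaces below are connected, oriented, non-flat, complete and possibly branched. They have finite type, meaning that $\overline\Sigma$ is compact and the Weierstrass data are locally meromorphic on it. Every statement also holds for equivariant Bryant surfaces, because Lawson's correspondence preserves the index, the divisor and the framing \cite[Theorem 1.2]{MVP}.

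The metric $-K\,ds^2$ extends to $\overline\Sigma$ as a branched metric of curvature one. We say that $\Sigma$ \emph{lies over} $\Sigma_0$ if this metric is the pullback of that of $\Sigma_0$ by a holomorphic map $\pi:\overline\Sigma\to\overline\Sigma_0$. Any finite branched covering of $\Sigma_0$ lies over $\Sigma_0$.

\begin{maintheorem}\label{thm:lower}
If $\Sigma$ lies over a framed surface $\Sigma_0$ with divisor $D_0$, then
\begin{equation}\label{eq:rel}
\Ind(\Sigma)\geq\Ind(\Sigma_0)+\frac23\bigl(h^1(D)-h^1(D_0)\bigr).
\end{equation}
If $\pi$ is Galois with group $G$, then moreover
\begin{equation}\label{eq:gal}
\Ind(\Sigma)\geq\Ind(\Sigma_0)+\sum_{\varrho\neq1}\dim\varrho\,\Bigl\lceil\frac{h_\varrho+h_{\bar\varrho}}{3}\Bigr\rceil .
\end{equation}
Here $\varrho$ runs over the irreducible complex representations of $G$, and $h_\varrho$ is its multiplicity in the space counted by $h^1(D)$ \textup{(}see Lemma \ref{lem:dict}\textup{)}.
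\end{maintheorem}

Through its Gauss map, every framed surface lies over the catenoid, which has index $1$ and $h^1(D_0)=3$. For this base, \eqref{eq:rel} is \eqref{eq:MVP}. The proof uses the same test fields of Ros as \cite{MVP}. Most of our work goes into the converse, which says that \eqref{eq:rel} is optimal over every base.

\begin{maintheorem}\label{thm:sharp}
For every framed surface $\Sigma_0$ and every integer $\ell\geq1$ there is a finite branched covering $\Sigma$ of $\Sigma_0$ with
\[
h^1(D)=h^1(D_0)+3\ell,\qquad \Ind(\Sigma)=\Ind(\Sigma_0)+2\ell .
\]
\end{maintheorem}

\begin{maincor}\label{cor:max}
For every $k\geq1$,
\[
\max\bigl\{h^1(D):\ \Sigma\text{ framed},\ \Ind(\Sigma)=k\bigr\}=\Bigl\lfloor\frac{3(k+1)}2\Bigr\rfloor .
\]
In particular, equality in \eqref{eq:MVP} occurs in every odd index. The maximum is attained by a complete branched minimal surface of finite total curvature in $\RR^3$ that is not a multiple cover.
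\end{maincor}

\subsection{Some examples}
The rounding in \eqref{eq:gal} occurs once for each representation, so it can change the leading coefficient.

\begin{maincor}\label{cor:tpms}
Let $S\subset\RR^3$ be a connected triply periodic minimal surface, invariant with its orientation under a lattice $\Lambda$, and let $g_0$ be the genus of $S/\Lambda$. If $\Lambda'\subset\Lambda$ has index $N$, then
\[
\Ind(S/\Lambda')\geq\Ind(S/\Lambda)+(N-1)\Bigl\lceil\frac{2(g_0-1)}3\Bigr\rceil .
\]
If $g_0=3$ and $S/\Lambda'$ has genus $g$, then $\Ind(S/\Lambda')\geq g-2$.
\end{maincor}

The last assertion covers the Schwarz P and D surfaces and the gyroid, for which \eqref{eq:MVP} gives $(2g-3)/3$. The coverings in Theorem \ref{thm:sharp}, on the other hand, have very many branch points. We do not decide whether the coefficient $2/3$ can be raised for all \emph{unbranched} surfaces.

\subsection{The non-framed case}
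It is asked in \cite{MVP} whether a bound similar to \eqref{eq:MVP} holds for embedded or immersed Bryant surfaces that are not framed. For branched equivariant surfaces, no bound in terms of $h^1(D)$ is possible.

\begin{maintheorem}\label{thm:nonframed}
An equivariant surface $\Sigma_0$ that is not framed has finite branched coverings $\Sigma$ with $\Ind(\Sigma)=\Ind(\Sigma_0)$ and $h^1(D)$ arbitrarily large.
\end{maintheorem}

So an equivariant surface is framed if and only if the index bounds $h^1(D)$ on its branched coverings.

The coverings are built in two steps. We first take a Donaldson--Auroux curve of large degree in $\overline\Sigma_0\times\PP^{r-1}$. Its low spectrum is controlled by that of the product. A cyclic covering of this curve then turns the coordinates of $\PP^{r-1}$ into $r$ new one-forms. In the limit these forms create only null directions for the second variation. We can perturb the construction so that all but $2r/3$ of those directions become positive.

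Section \ref{sec:back} contains the background. Sections \ref{sec:curves} and \ref{sec:cyclic} estimate the index in the two steps. Theorem \ref{thm:lower} is proved in Section \ref{sec:A}, and Theorems \ref{thm:sharp} and \ref{thm:nonframed} in Section \ref{sec:B}.

\section{Background}\label{sec:back}

\subsection{Spherical surfaces}
A \emph{spherical surface} is a compact connected Riemann surface $M$ with a metric that is locally the pullback of the unit sphere $\Sp^2$ by a nonconstant holomorphic map $\phi$. Its area form $dA$ is smooth and has finitely many zeros. The local maps $\phi$ differ by rotations, so
\[
T=\phi^*T\Sp^2
\]
is a well-defined Hermitian holomorphic line bundle. We normalize curvature forms to represent $2\pi c_1$; that of $T$ is $dA$. We call $M$ framed if $\phi$ is globally defined. Branched coverings of $M$ always carry the pulled back structure. Let $\Ind(M)$ be the index of
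\[
Q(f)=\int_M|df|^2-2\int_M|f|^2\,dA .
\]
Here and below, Dirichlet integrals on curves are written without an area form, as they are conformally invariant.

\begin{lem}\label{lem:dict}
Let $M=\overline\Sigma$ with the metric $-K\,ds^2$. Then $\Ind(\Sigma)=\Ind(M)$, and the space of one-forms with divisor at least $D$ is isomorphic to $H^0(M,T)$.
\end{lem}

\begin{proof}
The second variation of area is $Q$, and finite sets have zero capacity; this gives the first assertion \cite{FC,MR}. The Weierstrass form $(1-\phi^2,i(1+\phi^2),2\phi)\eta$ takes values in the null line bundle $\phi^*\OO(-2)=T^{-1}$. It is a meromorphic section of $K_M\otimes T^{-1}$ with divisor $D$. Hence $K_M(-D)\cong T$.
\end{proof}

We write $h(M)=\dim H^0(M,T)$. Conversely, any nonzero meromorphic section of $K_M\otimes T^{-1}$ defines an equivariant minimal surface with spherical surface $M$. For an example that is not framed, take a torus, a form $\varpi$ with two simple poles of residues $\pm1$ and imaginary periods, and $\phi=\exp\int\varpi$. The monodromy consists of rotations, and it is nontrivial because a torus has no meromorphic function of degree one.

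For a Hermitian form $q$, let $\nu(q)$ be the largest dimension of a subspace on which $q\leq0$. Thus $\nu(Q)$ is the index plus the nullity. If $E\to M$ is a Hermitian holomorphic line bundle with curvature form $\Phi$, its sections satisfy the Bochner formula
\begin{equation}\label{eq:bochner}
\int_M|\partial u|^2-\int_M|\db u|^2=\int_M|u|^2\,\Phi ,
\end{equation}
where $\partial+\db$ is the Chern connection. We put
\[
Q_E(u)=2\int_M|\db u|^2-2\int_M|u|^2\,dA .
\]
By \eqref{eq:bochner}, this is $Q$ when $E$ is trivial.

\subsection{Transverse sections}
Let $(X,\omega)$ be a compact connected K\"ahler manifold of complex dimension $n$, and let $L$ be a Hermitian holomorphic line bundle with curvature form $2\pi\omega$. In this subsection, lengths refer to the metric $N\omega$.

\begin{maintheorem}[Donaldson, Auroux]\label{thm:DA}
Let $1\leq e\leq n$. There is $\eta>0$ such that for all large $N$ the bundle $(L^N)^{\oplus e}$ has a holomorphic section $p$ with $|p|\leq1$ and the following property: wherever $|p|\leq\eta$, the derivative $\nabla p$ has a right inverse of norm at most $1/\eta$.
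\end{maintheorem}

Donaldson \cite{Don} treated $e=1$, and Auroux \cite{Aur} general $e$. Their construction is made for asymptotically holomorphic sections. On a K\"ahler manifold the peak sections that it combines can be taken holomorphic \cite{Don}, which gives the statement above; see also \cite{Moh}.

Let $Z=p^{-1}(0)$. The letter $C$ denotes constants independent of $N$. By the Cauchy estimates, each covariant derivative of $p$ is bounded independently of $N$. This has three consequences.
\begin{enumerate}
\item[(T1)] In a ball of fixed radius about any of its points, $Z$ is a graph over its tangent space, with uniform bounds. This is the implicit function theorem.
\item[(T2)] On $\{0<|p|\leq\eta\}$ we have $|\nabla|p||\geq\eta$. So the downward gradient flow of $|p|^2$ retracts $\{|p|\leq\eta\}$ onto $Z$, and it moves $x$ by at most $|p(x)|/\eta$.
\item[(T3)] By (T1) and (T2), $\vol\{|p|<t\}\leq Ct^{2e}\vol X$ for all $t>0$.
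\end{enumerate}
We also need a local version of Bott's proof of the Lefschetz theorem \cite{Bott}.

\begin{lem}\label{lem:conn}
There is $R_0$, independent of $N$, such that every ball of radius $R_0$ meets $Z$. If $e\leq n-1$, any two points of $Z\cap B(x,R)$ are joined by a path in $Z\cap B(x,R+R_0)$.
\end{lem}

\begin{proof}
Take a smooth function $b$ with $|b-\dist(x,\cdot)|\leq1$ and $|\nabla b|+|\nabla^2b|\leq C$. Put $F=|p|^2+\epsilon b$, where $\epsilon>0$ is small and independent of $N$. After perturbing $b$, we may assume that $F$ is a Morse function. By (T2), the set $U=\{|p|<\eta/2\}$ is forward invariant under the flow of $-\nabla F$.

Consider a critical point of $F$ outside $U$. The differential of $[p]:X\setminus Z\to\PP^{e-1}$ has a kernel of complex dimension at least $n-e+1$, and on this kernel $i\partial\db\log|p|^2=-2\pi N\omega$. At the critical point, $|p|\geq\eta/2$ and $|\nabla|p|^2|\leq C\epsilon$. So $i\partial\db F$ is negative definite on the kernel if $\epsilon$ is small. It follows that the Morse index is at least $n-e+1$.

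In particular the minimum point of $F$ lies in $U$. Since $F(x)\leq1+\epsilon$, it is within distance $2+1/\epsilon$ of $x$, and (T2) gives the first assertion.

Now let $e\leq n-1$, and join the two given points by a path in $B(x,R)$. The stable manifolds of the critical points outside $U$ have codimension at least two and miss $U$. We may therefore assume that the path avoids them. After a finite time the flow carries the whole path into $U$, while its endpoints never leave $U$. So the two points are joined in $U\cap\{F\leq1+\epsilon(R+1)\}$. This set is within distance $R+2+1/\epsilon$ of $x$. Retract the path onto $Z$ by (T2), and take $R_0=4+1/\epsilon$.
\end{proof}

\section{Curves of large degree}\label{sec:curves}

Let $n\geq2$ and $e=n-1$. By Lemma \ref{lem:conn}, the zero sets $Z_N$ are connected smooth curves that become dense in $X$. We return to the metric $\omega$ and give $Z_N$ the measure $\mu_N=N^{1-n}\omega|_{Z_N}$, whose mass is $\int_X\omega^n$. We compare quadratic forms on $Z_N$ and on $X$ by the usual scheme of homogenization: an extension operator gives compactness, and integration by parts gives lower semicontinuity.

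\begin{lem}\label{lem:equi}
For every continuous two-form $\alpha$ on $X$,
\[
N^{1-n}\int_{Z_N}\alpha\longrightarrow\int_X\alpha\wedge\omega^{n-1}.
\]
\end{lem}

\begin{proof}
Off $Z_N$, put $\gamma=\frac{i}{2\pi}\partial\db\log|p|^2+N\omega$. This is the pullback of the Fubini--Study form by $[p]$, so $|\gamma|\leq CN|p|^{-2}$. The Poincar\'e--Martinelli formula \cite{GK} is the identity of currents
\[
[Z_N]-(N\omega)^e=\frac{i}{2\pi}\partial\db\Bigl(\log|p|^2\sum_{k=0}^{e-1}\gamma^k\wedge(N\omega)^{e-1-k}\Bigr).
\]
By (T3), the form in parentheses has $L^1$ norm at most $CN^{e-1}$. This proves the lemma for smooth $\alpha$. The general case follows because the masses are bounded.
\end{proof}

Fix an exponent $s$ with $2<s<2n/(n-1)$. The embedding $H^1(X)\subset L^s(X)$ is then compact.

\begin{lem}\label{lem:ext}
There are linear maps $P_N:H^1(Z_N)\to H^1(X)$ and numbers $\epsilon_N\to0$ with
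\begin{align}
\|P_Nv\|_{H^1(X)}&\leq C\|v\|_{H^1(\mu_N)},\label{eq:ext1}\\
\|v\|_{L^s(\mu_N)}&\leq C\|P_Nv\|_{L^s(X)}+\epsilon_N\|dv\|_{L^2(\mu_N)}.\label{eq:ext2}
\end{align}
Moreover $P_N(f|_{Z_N})\to f$ uniformly for every $f\in C^\infty(X)$.
\end{lem}

\begin{proof}
Work first in the metric $N\omega$. Let $\{x_i\}$ be a maximal $1$-separated subset of $X$. Let $\{\chi_i\}$ be a partition of unity with bounded gradients, subordinate to the balls $B(x_i,2)$. Put $S_i=Z_N\cap B(x_i,R_0+10)$, let $c_i$ be the mean of $v$ on $S_i$, and set $P_Nv=\sum c_i\chi_i$. The last assertion is then clear.

By (T1) and Lemma \ref{lem:conn}, the area of $S_i$ lies between $1/C$ and $C$. The same is true of $S_i\cap S_j$ when $\dist(x_i,x_j)\leq3$. Moreover, $S_i$ lies in one component of $Z_N\cap B(x_i,2R_0+10)$. By (T1), that component is covered by boundedly many uniformly bi-Lipschitz discs, any two of which are linked by a chain of discs with overlaps of area at least $1/C$. Applying the Sobolev--Poincar\'e inequality on the discs gives
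\[
\|v-c_i\|_{L^s(S_i)}\leq Ce_i,\qquad e_i:=\|dv\|_{L^2(Z_N\cap B(x_i,C))}.
\]
After enlarging the radius in $e_i$, we get $|c_i-c_j|\leq Ce_i$ when $\dist(x_i,x_j)\leq3$. Hence $|P_Nv-c_i|+|dP_Nv|\leq Ce_i$ on $B(x_i,1)$, and
\[
\|v\|_{L^s(S_i)}\leq C\|P_Nv\|_{L^s(B(x_i,1))}+Ce_i .
\]
Also $|c_i|\leq C\|v\|_{L^2(S_i)}$. Sum these estimates over $i$, using bounded overlap and $\sum e_i^s\leq(\sum e_i^2)^{s/2}$. On passing to $\omega$ and $\mu_N$, both measures are divided by $N^n$ and both Dirichlet integrals by $N^{n-1}$. We obtain \eqref{eq:ext1} and \eqref{eq:ext2} with $\epsilon_N=CN^{(n-1)/2-n/s}$.
\end{proof}

Suppose that $v_N$ is bounded in $H^1(\mu_N)$. Along a subsequence, $P_Nv_N$ converges in $L^s(X)$ to some $v\in H^1(X)$, which we call the limit of $v_N$. For smooth $f$, inequality \eqref{eq:ext2} applied to $v_N-f$ gives
\[
\limsup\|v_N-f\|_{L^2(\mu_N)}\leq C\|v-f\|_{L^s(X)} .
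\]
Approximating $v$ by smooth functions and using Lemma \ref{lem:equi}, we conclude that
\begin{equation}\label{eq:conv}
N^{1-n}\int_{Z_N}v_N\overline{v'_N}\,\alpha\longrightarrow\int_Xv\overline{v'}\,\alpha\wedge\omega^{n-1}
\end{equation}
for any two such sequences and any continuous two-form $\alpha$. For a $(1,1)$-form $\alpha$, define its trace by $n\,\alpha\wedge\omega^{n-1}=(\tr_\omega\alpha)\,\omega^n$.

\begin{prop}\label{prop:hom}
Let $E\to X$ be a Hermitian holomorphic line bundle and $\alpha$ a smooth real $(1,1)$-form. On sections of $E$ over $Z_N$ and over $X$, respectively, put
\[
q_N(u)=2\int_{Z_N}|\db u|^2-\int_{Z_N}|u|^2\alpha,\qquad
q(u)=\int_X\bigl(2|\db u|^2-|u|^2\tr_\omega\alpha\bigr)\omega^n .
\]
Then $\nu(q_N)\leq\nu(q)$ for all large $N$.
\end{prop}

\begin{proof}
Suppose that, along a subsequence, $q_N\leq0$ on the span of $k$ sections that are orthonormal in $L^2(\mu_N)$. By \eqref{eq:bochner} these sections are bounded in $H^1(\mu_N)$. Embed $E$ smoothly and isometrically in a trivial bundle, and take limits of the components. By \eqref{eq:conv}, the limits are $k$ orthonormal $H^1$ sections of $E$. Let $u_N$ be a fixed linear combination of the original sections, and $u$ its limit. It suffices to show that $q(u)\leq0$.

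Let $\mathcal E_N(u_N,f)$ and $\mathcal E(u,f)$ be the integrals of the two-forms $-2i\langle\db u_N\wedge\db f\rangle$ and $-2i\langle\db u\wedge\db f\rangle$ against the closed currents $N^{1-n}[Z_N]$ and $\omega^{n-1}$, respectively. If $f$ is smooth on $X$, Stokes' theorem moves both derivatives onto $f$. So \eqref{eq:conv} gives $\mathcal E_N(u_N,f)\to\mathcal E(u,f)$, and likewise $\mathcal E_N(f,f)\to\mathcal E(f,f)$. Since $\mathcal E_N(u_N-f,u_N-f)\geq0$,
\[
\liminf\mathcal E_N(u_N,u_N)\geq2\operatorname{Re}\mathcal E(u,f)-\mathcal E(f,f).
\]
Let $f\to u$ in $H^1$. The terms containing $\alpha$ converge by \eqref{eq:conv}, so
\[
\tfrac1n\,q(u)\leq\liminf N^{1-n}q_N(u_N)\leq0.\qedhere
\]
\end{proof}

The next proposition makes a curvature form of positive trace pointwise positive on $Z_N$, by a uniformly small change of metric.

\begin{prop}\label{prop:corr}
Let $\Phi$ be a smooth real $(1,1)$-form with $\tr_\omega\Phi\geq\delta>0$. For large $N$ there are real functions $\psi_N\in C^\infty(Z_N)$ with $\|\psi_N\|_\infty\to0$ and
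\[
\Phi|_{Z_N}+i\partial\db\psi_N\geq\frac{\delta}{2n}\,\omega|_{Z_N}.
\]
\end{prop}

\begin{proof}
The form $\Phi'=\Phi-\frac1n(\tr_\omega\Phi)\omega$ satisfies $\Phi'\wedge\omega^{n-1}=0$. Write $\Phi'|_{Z_N}=b_N\,\omega|_{Z_N}$. Then $|b_N|\leq C$, and the mean $\bar b_N$ tends to zero by Lemma \ref{lem:equi}. Let $\psi_N$ be the solution with mean zero of
\[
i\partial\db\psi_N=(\bar b_N-b_N)\,\omega|_{Z_N}.
\]
The required inequality holds for large $N$. It remains to estimate $\psi_N$. All norms below refer to $\mu_N$.

Apply Proposition \ref{prop:hom} to the trivial bundle, with $\alpha$ a small positive multiple of $\omega$. It shows that $\lambda_1(Z_N)\geq1/C$, so $\psi_N$ is bounded in $H^1$. By \eqref{eq:conv}, applied along subsequences,
\[
\|d\psi_N\|_2^2=2\int\psi_Nb_N\,d\mu_N\longrightarrow0 .
\]
Hence $\|\psi_N\|_2\to0$.

We finish with Stampacchia's truncation. Fix $t_0>0$. For $t\geq t_0$ put $v=(\psi_N-t)_+$, $I(t)=\|v\|_1$ and $a(t)=\mu_N\{\psi_N>t\}$. Then $a(t_0)$ and $I(t_0)$ tend to zero. The equation gives $\|dv\|_2^2\leq CI$. Lemma \ref{lem:ext} gives $\|v\|_s\leq C\|dv\|_2+C\|v\|_2$, and for large $N$ the last term can be absorbed, since $\|v\|_2\leq a^{1/2-1/s}\|v\|_s$. Thus
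\[
I\leq a^{1-1/s}\|v\|_s\leq Ca^{1-1/s}I^{1/2}.
\]
As $I'=-a$ almost everywhere, we have $-I'\geq I^{\beta}/C$ with $\beta=s/(2s-2)<1$. Therefore $\sup\psi_N\leq t_0+CI(t_0)^{1-\beta}=t_0+o(1)$. The same argument applies to $-\psi_N$, and $t_0$ is arbitrary.
\end{proof}

Both propositions are unaffected by scaling $\omega$. They therefore apply whenever $[\omega]$ is a positive multiple of a rational class.

\section{Cyclic coverings}\label{sec:cyclic}

\begin{prop}\label{prop:cyc}
Let $Z$ be a spherical surface, and $\Theta\to Z$ a Hermitian holomorphic line bundle with everywhere positive curvature. There is a nontrivial cyclic branched covering $\pi:M\to Z$ such that
\[
\Ind(M)\leq\Ind(Z)+2\sum_{j\geq1}\nu(Q_{\Theta^{-j}}),
\]
and $\pi^*\Theta$ has a nonzero holomorphic section $\zeta$ that transforms by a faithful character of the covering group.
\end{prop}

\begin{proof}
Let $2\pi\omega$ be the curvature form of $\Theta$, so that $dA\leq C\omega$. For large odd $m$, take $p\in H^0(Z,\Theta^m)$ from Theorem \ref{thm:DA} with $n=e=1$. Its zeros are simple, so
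\[
M=\{\zeta\in\Theta:\ \zeta^m=p\}
\]
is a smooth connected cyclic covering of $Z$, with tautological section $\zeta$.

The index of $M$ can be computed on complex functions that vanish near the ramification points. Split them according to the characters of the covering group. The invariant functions contribute $\Ind(Z)$, and conjugate characters contribute equally. So $\Ind(M)=\Ind(Z)+2\sum_{1\leq j<m/2}k_j$, where $k_j$ is the index of $Q$ on the functions $f=\zeta^j\pi^*u$, with $u$ a section of $\Theta^{-j}$ that vanishes near the zeros of $p$.

\emph{Large $j$.} Regard $f$ as a multivalued function on $Z$. By (T1), the zeros of $p$ are the centers of disjoint coordinate discs $\Delta$ whose radius $\rho$ is comparable to $m^{-1/2}$. Around each center $f$ has monodromy $e^{2\pi ia}$, where $a=j/m<1/2$. Hence $\oint|f_\vartheta|^2\geq a^2\oint|f|^2$ on every circle, in polar coordinates $(t,\vartheta)$, as in the Hardy inequality of \cite{LW}. Since $|f_t|^2+a^2|f|^2/t^2\geq(a/t)\,\partial_t|f|^2$, we get
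\[
\int_\Delta|df|^2\geq a\oint|f(t,\vartheta)|^2\,d\vartheta\qquad(0<t\leq\rho).
\]
Integrating against $t\,dt$ gives $\int_\Delta|f|^2\omega\leq(C/j)\int_\Delta|df|^2$. By Lemma \ref{lem:conn}, every point of $Z$ is within distance $Cm^{-1/2}$ of a zero. The Poincar\'e inequality for $|f|$, on balls of that radius about the zeros, yields
\[
\int_Z|f|^2\omega\leq C\sum_\Delta\int_\Delta|f|^2\omega+\frac Cm\int_Z|df|^2\leq\frac Cj\int_Z|df|^2 .
\]
So there is $j_1$, independent of $m$, with $k_j=0$ for $j_1<j<m/2$.

\emph{Fixed $j$.} It remains to show that $k_j\leq\nu(Q_{\Theta^{-j}})$ for each $j\leq j_1$ and all large $m$. With $w=|p|^{j/m}$,
\[
\frac1mQ(f)=2\int_Zw^2|\db u|^2-2\int_Zw^2|u|^2\,dA .
\]
We have $w\leq1$, and $\int_Z|p|^{-1}\omega\leq C$ by (T3). Thus $w\to1$ in measure as $m\to\infty$, and $w^{-1}$ is bounded in $L^6$.

Suppose that, for infinitely many $m$, the form is negative on the span of $k$ sections that are orthonormal in $L^2(w^2\omega)$. Let $u_m$ be a fixed linear combination of them. Both $wu_m$ and $w\db u_m$ are bounded in $L^2$. By H\"older's inequality and the elliptic estimate for $\db$, the sections $u_m$ are bounded in $W^{1,3/2}$. Along a subsequence they converge to some $u$, weakly in $W^{1,3/2}$ and strongly in $L^4$. Then $wu_m\to u$ strongly in $L^2$, and $w\db u_m\to\db u$ weakly in $L^2$. So $u\in H^1$ and $Q_{\Theta^{-j}}(u)\leq0$. The limits of the $k$ sections are orthonormal, and therefore $k\leq\nu(Q_{\Theta^{-j}})$.
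\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:A}

Let $\pi:M\to M_0$ be the map of spherical surfaces, and $\phi:M\to\Sp^2\subset\RR^3$ the pullback of the Gauss map of $M_0$. Let $W$ be the real span of the eigenfunctions of the spherical metric on $M$ with eigenvalue less than $2$, and define $W_0$ likewise. Their dimensions are $\Ind(M)$ and $\Ind(M_0)$.

A section $s\in H^0(M,T)$ is a smooth map $(s_1,s_2,s_3):M\to\RR^3$ orthogonal to $\phi$. Away from the zeros of $dA$ it is a conformal vector field for a metric of curvature one, so its rough Laplacian is $-s$. Differentiating in $\RR^3$ then gives
\begin{equation}\label{eq:ros}
\Delta s+2s=-2(\operatorname{div}s)\,\phi .
\end{equation}
This is the spherical form of \cite[Lemma 1]{Ros}. Pairing with $s$ shows that $\sum_aQ(s_a)=0$.

Let $\Psi:H^0(M,T)\to W\otimes\RR^3$ be the real linear map that projects each $s_a$ orthogonally to $W$. If $\Psi(s)=0$, each $Q(s_a)$ is nonnegative, hence zero, and so $\Delta s_a+2s_a=0$. By \eqref{eq:ros}, $s$ is then a Killing field. Thus $s=v\times\phi$ for a constant $v\in\RR^3$, and in particular $s$ is pulled back from $M_0$.

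Write $H^0(M,T)=\pi^*H^0(M_0,T)\oplus H'$, where $H'$ consists of the sections whose sums over the fibers of $\pi$ vanish. Write $W=\pi^*W_0\oplus W'$ orthogonally. For $s\in H'$, the functions $s_a$ are orthogonal to all pullbacks. Hence $\Psi$ injects $H'$ into $W'\otimes\RR^3$, and
\[
2\bigl(h(M)-h(M_0)\bigr)\leq3\bigl(\Ind(M)-\Ind(M_0)\bigr).
\]
By Lemma \ref{lem:dict}, this is \eqref{eq:rel}.

In the Galois case the injection is $G$-equivariant. Since $H'\otimes_\RR\CC=H'\oplus\overline{H'}$, the multiplicity $k_\varrho$ of a nontrivial $\varrho$ in $W'\otimes\CC$ satisfies $3k_\varrho\geq h_\varrho+h_{\bar\varrho}$. This gives \eqref{eq:gal}.\qed

\begin{proof}[Proof of Corollary \ref{cor:tpms}]
Here $D=0$, and the covering is unramified with abelian group $\Lambda/\Lambda'$. By Riemann--Roch, $h_\varrho=g_0-1$ for each of the $N-1$ nontrivial characters, so \eqref{eq:gal} gives the first inequality. If $g_0=3$, then $g=2N+1$. As $Q(1)<0$, the index is at least $1+2(N-1)=g-2$.
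\end{proof}

\section{Proof of Theorems \ref{thm:sharp} and \ref{thm:nonframed}}\label{sec:B}

Let $M_0$ be the spherical surface of $\Sigma_0$, and $r=3\ell$. Put $\ell_0=\ell$ if $M_0$ is framed and $\ell_0=0$ otherwise. We will construct a branched covering $M\to M_0$ with
\begin{equation}\label{eq:goal}
h(M)\geq h(M_0)+3\ell,\qquad\Ind(M)\leq\Ind(M_0)+2\ell_0 .
\end{equation}

\subsection{The model}
Fix $B$ with $(r-1)/r<B<1$. Let $Y=\PP^{r-1}$, with the Fubini--Study form $\kappa$ scaled so that the curvature form of $\OO(1)$ has trace $B$. Its Einstein constant is $rB/(r-1)$, so
\begin{equation}\label{eq:gap}
\lambda_1(Y)=\frac{2rB}{r-1}>2 .
\end{equation}
Set
\[
X=M_0\times Y,\qquad\Theta=T\boxtimes\OO(-1).
\]
We write $x$ for the variable in $M_0$. For a real function $\chi$, let $\Theta_\chi$ be $\Theta$ with its squared norm multiplied by $e^{-\chi}$. This adds $i\partial\db\chi$ to the curvature form. For $j\geq0$ and $\theta\geq1$, define on sections of $\Theta^{-j}$
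\[
q_j^{\chi,\theta}(u)=\int_X\bigl(2|\db u|^2-2\theta|u|^2\bigr)e^{j\chi}\,dA\,d\vol_Y .
\]
The norms here come from the original metric of $\Theta$ and from the product of the spherical metric with $\kappa$. The form $q_j^{0,1}$ separates variables, and each factor has discrete spectrum. In particular, \eqref{eq:gap} gives
\begin{equation}\label{eq:q0}
\nu(q_0^{0,1})=\nu(Q_{M_0}),
\end{equation}
where $Q_{M_0}$ is the form $Q$ of $M_0$.

\begin{lem}\label{lem:model}
There is a real $\chi\in C^\infty(X)$, with bounded spherical Laplacian $\Delta_x\chi$, that has the following property. For every $J$ and every sufficiently small $\epsilon>0$ there is $\theta>1$ such that
\[
\nu(q_1^{\epsilon\chi,\theta})\leq\ell_0,\qquad\nu(q_j^{\epsilon\chi,\theta})=0\quad(2\leq j\leq J).
\]
\end{lem}

\begin{proof}
By \eqref{eq:bochner} in the variable $x$,
\[
q_j^{0,1}(u)=2\|\partial_xu\|^2+2\|\db_Yu\|^2+2(j-1)\|u\|^2 .
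\]
For $j\geq2$ this form is coercive, and so are its small perturbations. For $j=1$ it is nonnegative, and coercive on the orthogonal complement of its kernel
\[
\mathcal N=\overline H\otimes H^0(Y,\OO(1)),\qquad H=H^0(M_0,T).
\]
Here we identify $\overline T$ with $T^{-1}$ by the metric. Every $t\in H$ satisfies $\Delta|t|^2=2|\nabla t|^2-2|t|^2$. Thus $2|\db u|^2-2|u|^2=\Delta_x|u|^2$ for $u\in\mathcal N$, and
\[
A_\chi(u):=\frac{d}{d\epsilon}\Big|_{\epsilon=0}q_1^{\epsilon\chi,1}(u)=\int_X(\Delta_x\chi)\,|u|^2\,dA\,d\vol_Y\qquad(u\in\mathcal N).
\]

Suppose that $A_\chi$ is positive definite on a subspace $\mathcal N_+\subset\mathcal N$ of codimension $\ell_0$. For $u\in\mathcal N_+$, $v\perp\mathcal N$ and small $\epsilon>0$, we have, in the form norm,
\[
q_1^{\epsilon\chi,1}(u+v)\geq\frac\epsilon C\|u\|^2-C\epsilon\|u\|\|v\|+\frac1C\|v\|^2 .
\]
So $q_1^{\epsilon\chi,1}$ is coercive on $\mathcal N_+\oplus\mathcal N^\perp$, and this persists for $\theta$ close to $1$. It therefore suffices to find such a $\chi$.

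Take $\chi=\sum_k\chi_k(x)\xi_k(y)$. Then $A_\chi$ is the sum of the tensor products of the forms
\[
\bar t\mapsto\int_{M_0}v_k|t|^2\,dA,\qquad y\mapsto\int_Y\xi_k|y|^2\,d\vol_Y ,
\]
where $v_k=\Delta\chi_k$ is an arbitrary smooth function with $\int v_k\,dA=0$. Recall that if $f_a$ are linearly independent holomorphic functions, the products $f_a\bar f_b$ are linearly independent. By duality, the second factor ranges over all Hermitian forms on $H^0(Y,\OO(1))$. The first ranges over the annihilator of
\[
\mathcal P=\Bigl\{\text{Hermitian tensors }\sum P_{ab}\,t_a\otimes\bar t_b\in H\otimes\overline H:\ \sum P_{ab}\langle t_a,t_b\rangle\text{ is constant}\Bigr\}.
\]
The same independence shows that $\dim\mathcal P\leq1$.

Locally on $M_0$, the gradients of the three coordinates of $\Sp^2$ give holomorphic sections $t_1,t_2,t_3$ of $T$. They are independent over $\CC$, and $\sum|t_a|^2=2$. A nonzero element of $\mathcal P$ must therefore be, as a tensor of germs, a multiple of $\sum_{a\leq3}t_a\otimes\bar t_a$. In that case $t_1,t_2,t_3$ extend to $M_0$. So does $\phi$, which is a ratio of linear combinations of them. Hence $\mathcal P=0$ if $M_0$ is not framed, and we may then take $A_\chi$ positive definite.

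If $M_0$ is framed, $\mathcal P$ is spanned by $\sum_{a\leq3}t_a\otimes\bar t_a$. So $A_\chi$ can be any Hermitian form $A$ on $\mathcal N$ such that
\begin{equation}\label{eq:trace}
\sum_{a=1}^3A(\bar t_a\otimes y)=0\qquad\text{for all }y .
\end{equation}
Extend $t_1,t_2,t_3$ to a basis of $H$, and let $y_1,\dots,y_r$ be a basis of $H^0(Y,\OO(1))$. For $u=\sum c_{a,i}\,\bar t_a\otimes y_i$ put
\[
A(u)=\sum_{a,i}|c_{a,i}|^2-3\sum_{k=1}^{\ell}\bigl|c_{1,3k-2}+c_{2,3k-1}+c_{3,3k}\bigr|^2 .
\]
For $y=\sum b_iy_i$, the left side of \eqref{eq:trace} is $3\sum|b_i|^2-3\sum|b_i|^2=0$. The form $A$ is positive definite where the $\ell$ displayed sums vanish, as required.
\end{proof}

\subsection{The coverings}
Put $\delta=(1-B)/2$ and fix an integer $J\geq2r/\delta$. Choose a smooth positive area form $\omega_1$ on $M_0$ with the same integral as $dA$, and a function $\tau$ with $i\partial\db\tau=\omega_1-dA$. For $0<t<1$,
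\[
\omega=dA+t\omega_1+\kappa
\]
is a K\"ahler form on $X$, whose dimension is $n=r$.

Let $\Phi$ be the curvature form of $\Theta_{\epsilon\chi+t\tau}$. When $\epsilon=0$, its component along $M_0$ is $(1-t)dA+t\omega_1$. As $\Delta_x\chi$ is bounded,
\[
\tr_\omega\Phi\geq1-t-B-C\epsilon ,
\]
with $C$ independent of $t$. Fix $\epsilon$ so small that $C\epsilon\leq\delta/2$ and Lemma \ref{lem:model} applies, and take $\theta$ from that lemma. Then fix $t\leq\delta/2$ such that $2J\|t\tau\|_\infty<\log\theta$ and $[\omega]$ is a multiple of a rational class. The last condition holds for a dense set of $t$. We now have $\tr_\omega\Phi\geq\delta$.

Let $Z=Z_N\subset X$ be the curve of Section \ref{sec:curves}, with $N$ large. Since these curves become dense, $Z\to M_0$ is nonconstant, and $y_1,\dots,y_r$ are linearly independent on $Z$. In particular $Z$ is a spherical surface.

Apply Proposition \ref{prop:hom} with $E=\Theta_{\epsilon\chi}^{-j}$ and $\alpha=2\theta\,dA$. Up to a positive factor, the resulting form $q$ on $X$ is
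\[
q_j^{\epsilon\chi,\theta}(u)+2t\int_X|\db_Yu|^2e^{j\epsilon\chi}\,\omega_1\,d\vol_Y\ \geq\ q_j^{\epsilon\chi,\theta}(u).
\]
So, for $1\leq j\leq J$ and large $N$, in the metric of $\Theta_{\epsilon\chi}^{-j}$,
\begin{equation}\label{eq:onZ}
\nu\Bigl(2\int_Z|\db u|^2-2\theta\int_Z|u|^2\,dA\Bigr)\leq\nu(q_j^{\epsilon\chi,\theta}).
\end{equation}
The same argument with $j=0$ and $\alpha=2\,dA$, together with \eqref{eq:q0}, gives $\nu(Q_Z)\leq\nu(Q_{M_0})$. Eigenfunctions pull back, so neither the index nor the nullity decreases under a covering. Therefore
\[
\Ind(Z)=\Ind(M_0).
\]

Take $\psi_N$ from Proposition \ref{prop:corr}, and from now on give $\Theta|_Z$ the metric of $\Theta_{\epsilon\chi+t\tau+\psi_N}$. Its curvature form is at least $\frac{\delta}{2r}\omega|_Z$, and $\omega|_Z\geq dA$. By \eqref{eq:bochner}, $Q_{\Theta^{-j}}$ is positive definite for $j>J$.

For large $N$ we also have $2J\|t\tau+\psi_N\|_\infty<\log\theta$. So if $j\leq J$ and $Q_{\Theta^{-j}}(u)\leq0$, then the form on the left of \eqref{eq:onZ} is nonpositive at $u$. By Lemma \ref{lem:model},
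\[
\nu(Q_{\Theta^{-1}})\leq\ell_0,\qquad\nu(Q_{\Theta^{-j}})=0\quad(j\geq2).
\]

Proposition \ref{prop:cyc} now gives a cyclic covering $M\to Z$ with $\Ind(M)\leq\Ind(M_0)+2\ell_0$. On $M$, the products $y_1\zeta,\dots,y_r\zeta$ are linearly independent holomorphic sections of $\OO(1)\otimes\Theta=T$. They transform by a nontrivial character, so they are independent of the sections pulled back from $M_0$. This proves \eqref{eq:goal}.

Let $\Sigma$ be the pullback of $\Sigma_0$ to $M$. If $\Sigma_0$ is framed, \eqref{eq:rel} forces equality in both parts of \eqref{eq:goal}, which is Theorem \ref{thm:sharp}. If it is not, then $\ell_0=0$ and $\ell$ is arbitrary. Since the index cannot decrease under a covering, this is Theorem \ref{thm:nonframed}.\qed

\begin{proof}[Proof of Corollary \ref{cor:max}]
The upper bound is \eqref{eq:MVP}. For odd $k$, start from $M_0=\Sp^2$, which has index $1$ and $h=3$. For even $k$, start from a meromorphic function of degree two and index two on a torus; such a function is given in \cite[Example 4.9]{CHX}. For it, $\deg T=4$ and so $h=4$. This settles $k=1,2$. Theorem \ref{thm:sharp} gives a framed spherical surface $(M,\phi)$ with the stated values for every larger $k$.

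To realize $(M,\phi)$ in $\RR^3$, choose a meromorphic function $F$ that generates the function field of $M$ over $\CC(\phi)$ and is not a polynomial of degree at most two in $\phi$. Let primes denote $d/d\phi$, and put $\eta=dF''$. Then
\[
\phi\eta=d(\phi F''-F'),\qquad\phi^2\eta=d(\phi^2F''-2\phi F'+2F).
\]
So the Weierstrass data $(\phi,\eta)$ have no periods, and they define a complete branched minimal surface of finite total curvature in $\RR^3$. Both $\phi$ and $F$ are recovered from the three primitives, so this surface does not factor through a nontrivial branched covering. By Lemma \ref{lem:dict}, it has the required index and $h^1(D)$.
\end{proof}

\begin{thebibliography}{MVP23}

\bibitem[Aur97]{Aur} D.~Auroux, \emph{Asymptotically holomorphic families of symplectic submanifolds}, Geom. Funct. Anal. \textbf{7} (1997), 971--995.

\bibitem[Bot59]{Bott} R.~Bott, \emph{On a theorem of Lefschetz}, Michigan Math. J. \textbf{6} (1959), 211--216.

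\bibitem[Can26]{Can} R.~Caniato, \emph{Topology, Morse index, and area of minimal surfaces in three-manifolds}, arXiv:2609.32001.

\bibitem[CHX26]{CHX} Q.~Chen, S.~Huang and X.~Xu, \emph{Index, nullity and period forms for harmonic maps of finite uniton number into compact symmetric spaces}, arXiv:2612.43556.

\bibitem[CM16]{CM16} O.~Chodosh and D.~Maximo, \emph{On the topology and index of minimal surfaces}, J. Differential Geom. \textbf{104} (2016), 399--418.

\bibitem[CM23]{CM23} O.~Chodosh and D.~Maximo, \emph{On the topology and index of minimal surfaces II}, J. Differential Geom. \textbf{123} (2023), 431--459.

\bibitem[Don96]{Don} S.~K. Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. \textbf{44} (1996), 666--705.

\bibitem[FC85]{FC} D.~Fischer-Colbrie, \emph{On complete minimal surfaces with finite Morse index in three-manifolds}, Invent. Math. \textbf{82} (1985), 121--132.

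\bibitem[GK73]{GK} P.~Griffiths and J.~King, \emph{Nevanlinna theory and holomorphic mappings between algebraic varieties}, Acta Math. \textbf{130} (1973), 145--220.

\bibitem[Kar19]{Kar} M.~Karpukhin, \emph{On the Yang--Yau inequality for the first Laplace eigenvalue}, Geom. Funct. Anal. \textbf{29} (2019), 1864--1885.

\bibitem[LW99]{LW} A.~Laptev and T.~Weidl, \emph{Hardy inequalities for magnetic Dirichlet forms}, Oper. Theory Adv. Appl. \textbf{108} (1999), 299--305.

\bibitem[MVP23]{MVP} D.~Maximo and F.~Vargas Pallete, \emph{On the topology and index of minimal/Bryant framed surfaces}, arXiv:2309.05742.

\bibitem[MP22]{MP} W.~H. Meeks III and J.~P\'erez, \emph{Geometry of branched minimal surfaces of finite index}, preprint, 2022.

\bibitem[Moh22]{Moh} J.-P. Mohsen, \emph{Construction of negatively curved complete intersections}, Duke Math. J. \textbf{171} (2022), 1843--1878.

\bibitem[MR91]{MR} S.~Montiel and A.~Ros, \emph{Schr\"odinger operators associated to a holomorphic map}, Lecture Notes in Math., vol. 1481, Springer, 1991, 147--174.

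\bibitem[Ros06]{Ros} A.~Ros, \emph{One-sided complete stable minimal surfaces}, J. Differential Geom. \textbf{74} (2006), 69--92.

\end{thebibliography}
\end{document}
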